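\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mob}{M\ddot{o}b}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bk}{\backslash}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}

\begin{document}

\title[A short proof of the universal index theorem]
{A Short Proof of the Universal Index Theorem on
$\Mob(S^1)\bk\Diff_+(S^1)$}
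\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal welding of a circle diffeomorphism determines, for each
$n\geq1$, a period matrix $N_n$ of holomorphic $n$-differentials.
Teo's universal index theorem states that
$\det N_n=\exp(-(6n^2-6n+1)S/12\pi)=(\det N_1)^{6n^2-6n+1}$, where $S$
is the universal Liouville action. We give a short proof in which the
diffeomorphism is fixed and $n$ becomes a real variable. The trace of a
commutator of Toeplitz operators shows that $\log\det N_n$ is a
quadratic polynomial in $n$ with leading coefficient $-S/2\pi$, and a
comparison of the weights $0$, $1/2$ and $1$ gives the other two
coefficients. No variational formula is needed, and the case $n=1$ is
not assumed.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Teo's paper
\cite{Teo}. The difference in method is that we never move in the space
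$\Mob(S^1)\bk\Diff_+(S^1)$. We stay at one point and vary the weight of
the differentials.

Write a smooth orientation preserving diffeomorphism of the circle as
$\gamma=g^{-1}\circ f$, where $f$ and $g$ map the unit disc $\D$ and
its exterior $\D^*$ conformally onto the two sides of a Jordan curve.
Takhtajan and Teo \cite{TT} proved that the universal Liouville action
\begin{equation}\label{S}
S=\iint\limits_{\D}\left|\frac{f''}{f'}\right|^2d^2z
+\iint\limits_{\D^*}\left|\frac{g''}{g'}\right|^2d^2z
-4\pi\log\left|\frac{g'(\infty)}{f'(0)}\right|
\end{equation}
is a potential for the Weil--Petersson metric, and that the period
matrix of holomorphic one-forms satisfies
\begin{equation}\label{one}
\det N_1=\exp(-S/12\pi).
\end{equation}
Teo \cite{Teo} extended \eqref{one} to $n$-differentials. There the
existence of $\det N_n$ is obtained from Grunsky-type identities and a
long series of kernel estimates along a path joining $\gamma$ to the
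identity. Its value is then found by computing its first variation in
$\gamma$ and comparing with the known variation of $S$. We know of no
other proof for $n\geq2$.

Two later results concern the weight $1/2$. Johansson \cite{J} showed
that the normalized partition function of a Coulomb gas on the curve
tends to $(\det N_1)^{-1/2}$. Martino and Wang \cite{MW} expressed $S$
as a log-determinant formed from the Grunsky operator on half-order
differentials. Their formula is the case $s=1/2$ of \eqref{quadratic}
below, in different notation.

In this paper we consider the Cauchy integral $A_s$ on differentials of
any real weight $s$, its counterpart $\tilde A_s$ for $\gamma^{-1}$,
and the function $\F(s)=\log|\det A_s\tilde A_s|$. This determinant
exists because $(A_s\tilde A_s)^{-1}-I$ has a smooth kernel. We prove
\[
\log\det N_n=\F(n),\qquad \F''(s)=-\frac S\pi,\qquad
\F(0)=\F(1)=-2\F(\tfrac12)
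\]
in Sections \ref{sec:P}, \ref{sec:second} and \ref{sec:values}
respectively. The middle identity is the main new step. A reader who
accepts \eqref{one} does not need the weight $1/2$, and may skip
Proposition \ref{half}.

Several ingredients come from earlier work. The formula for $A_n^{-1}$,
the reflection symmetry and the triangular factorization in Lemma
\ref{factor} are in \cite{Teo}; we prove them again in a few lines
each. The smooth kernel argument is familiar from Segal's work
\cite{Se}. Section \ref{sec:second} is modelled on Widom's evaluation
\cite{W} of the Szeg\H{o} constant by the Helton--Howe formula
\cite{HH}, a formula which Pickrell \cite{Pi} applied to determinants
attached to particular circle diffeomorphisms. Proposition \ref{half}
amounts to Johansson's limit. We start from his integral and replace
his estimates by an expansion in Schur functions, in the manner of the
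proof of Szeg\H{o}'s theorem by Bump and Diaconis \cite{BD}.

The three identities above give
\begin{equation}\label{quadratic}
\F(s)=-\frac{6s^2-6s+1}{12\pi}\,S,\qquad s\in\R,
\end{equation}
and with it the \emph{universal index theorem} (Theorem \ref{main}),
the analogue for $\Mob(S^1)\bk\Diff_+(S^1)$ of Mumford's isomorphism
\cite{Mu}:
\[
\det N_n=\exp\left(-\frac{6n^2-6n+1}{12\pi}S\right)
=(\det N_1)^{6n^2-6n+1}.
\]
The Appendix, which the proof does not use, settles the conjecture at
the end of \cite{Teo}.

\section{Conformal welding and the function $S$}

In this section we fix notation and write $S$ as an integral over the
circle.

Fix $\gamma\in\Diff_+(S^1)$. By the conformal welding theorem \cite{K},
there are a smooth Jordan curve $\mathcal C$, with interior $\Omega$
and exterior $\Omega^*$, and conformal maps $f:\D\to\Omega$ and
$g:\D^*\to\Omega^*$, extending to diffeomorphisms of the closures, such
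that $f(0)=0$, $g(\infty)=\infty$ and $g\circ\gamma=f$ on $S^1$.
Multiplying $f$ and $g$ by a common constant changes neither $S$ nor
the matrices below, so we do not normalize $f'(0)$.

Let $\iota(z)=1/\bar z$. The reflected pair
$\tilde f=\iota\circ g\circ\iota$, $\tilde g=\iota\circ f\circ\iota$
satisfies $\tilde f\circ\gamma=\tilde g$, so it is a welding of
$\gamma^{-1}$. A tilde marks any object formed from this pair. Choose
holomorphic logarithms
\[
a=\log f',\qquad b=\log g',\qquad
\tilde a=\log\tilde f',\qquad\tilde b=\log\tilde g'.
\]
Both $a-b\circ\gamma$ and $\tilde b-\tilde a\circ\gamma$ are continuous
logarithms of $\gamma'=d\gamma/dz$. We take the branch of $\tilde b$
for which they agree:
\begin{equation}\label{log}
\log\gamma':=a-b\circ\gamma=\tilde b-\tilde a\circ\gamma .
\end{equation}
These logarithms define all real powers of derivatives. Unless marked
otherwise, contour integrals are taken counterclockwise over $S^1$.

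\begin{lemma}\label{action}
We have
$\displaystyle\re\frac1{2\pi i}\oint(a\,d\tilde b-b\,d\tilde a)
=-\frac S\pi$.
\end{lemma}

\begin{proof}
On $S^1$ we have $\tilde g'=\ov{f'}\,\tilde g^2/z^2$ and
$\tilde f'=\ov{g'}\,\tilde f^2/z^2$. Hence
\[
a\,d\tilde b-b\,d\tilde a=(a\,d\bar a-b\,d\bar b)+2(b-a)\frac{dz}z
+2\Bigl(a\frac{d\tilde g}{\tilde g}-b\frac{d\tilde f}{\tilde f}\Bigr).
\]
Apply $\frac1{2\pi i}\oint$. By Stokes' theorem the first term gives
$-\frac1\pi\iint_{\D}|a'|^2-\frac1\pi\iint_{\D^*}|b'|^2$. The second
gives $2(b(\infty)-a(0))$. By $\tilde f\circ\gamma=\tilde g$ and
\eqref{log}, the third gives
\[
\frac1{\pi i}\oint\log\gamma'\,\frac{d\tilde g}{\tilde g}
=\frac1{\pi i}\oint\Bigl(\tilde b\frac{d\tilde g}{\tilde g}
-\tilde a\frac{d\tilde f}{\tilde f}\Bigr)
=2(\tilde b(\infty)-\tilde a(0)).
\]
Each of the last two contributions has real part
$2\log|g'(\infty)/f'(0)|$.
\end{proof}

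\section{Holomorphic $n$-differentials and their period matrices}

In this section we recall the definitions of \cite{Teo}, numbering the
bases from $0$ instead of from $n$. For an integer $n\geq1$, put
\[
m=2n-1,\qquad\beta_n=\frac{4^{n-1}m}\pi,\qquad
c_k=\sqrt{\beta_n\tbinom{k+m}m},\quad k\geq0 .
\]
Let $A_{n,2}(E)$ be the Hilbert space of holomorphic $n$-differentials
on $E$ with $\|\phi\|^2=\iint_E|\phi|^2\rho_E^{1-n}<\infty$. Here
$\rho_E$ is the hyperbolic density, with $\rho_\D=4(1-|z|^2)^{-2}$. The
functions $e_k(z)=c_kz^k$ and $c_kw^{-k-2n}$ form orthonormal bases for
$E=\D$ and $E=\D^*$ respectively. The pull-back
$\phi\mapsto(\phi\circ f)(f')^n$ is unitary, and so is the pull-back by
$g$.

Two families of differentials are defined on each side of $\mathcal C$:
\begin{gather*}
U_k=c_k\Bigl((g^{-1})^k\bigl((g^{-1})'\bigr)^n\Bigr)_{\geq0},\qquad
V_k=c_k\Bigl((f^{-1})^{-k-2n}\bigl((f^{-1})'\bigr)^n\Bigr)_{\leq-2n},\\
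\frac{\beta_n\,g'(w)^n}{(g(w)-x)^{2n}}
=\sum_{k\geq0}p_k(x)\,c_kw^{-k-2n},\qquad
\frac{\beta_n\,f'(z)^n}{(f(z)-y)^{2n}}=\sum_{k\geq0}q_k(y)\,c_kz^k .
\end{gather*}
The subscripts select powers in the Laurent expansions at $\infty$ and
at $0$ respectively. The \emph{period matrices}
$\mathcal N_n(\Omega)$, $N_n(\Omega)$, $\mathcal N_n(\Omega^*)$,
$N_n(\Omega^*)$ are the Gram matrices of $\{U_k\}$, $\{p_k\}$,
$\{V_k\}$, $\{q_k\}$, in this order. The antilinear isometry
$\phi\mapsto y^{-2n}\ov{\phi(1/\bar y)}$ takes $\tilde U_k$ to $V_k$
and $\tilde p_k$ to $q_k$, as one sees by substitution. Thus
\begin{equation}\label{outside}
\mathcal N_n(\Omega^*)=\ov{\mathcal N_n(\tilde\Omega)},\qquad
N_n(\Omega^*)=\ov{N_n(\tilde\Omega)}.
\end{equation}

The Bers operator $K[n]:\ov{A_{n,2}(\Omega^*)}\to A_{n,2}(\Omega)$ is
given by
\[
(K[n]\bar\phi)(x)=\beta_n\iint\limits_{\Omega^*}
\frac{\ov{\phi(y)}\,\rho_{\Omega^*}(y)^{1-n}}{(x-y)^{2n}}\,d^2y .
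\]
It sends the $k$-th vector of the orthonormal basis to $p_k$. We may
therefore identify it with the operator
$\fA_n:e_k\mapsto(p_k\circ f)(f')^n$ on $A_{n,2}(\D)$, whose
boundedness will follow from Lemma \ref{factor}. Putting $x=f(z)$ and
$w=1/\bar u$ in the definition of $p_k$, we get
\begin{equation}\label{kernel}
\sum_{k\geq0}(\fA_ne_k)(z)\,\ov{e_k(u)}=\beta_n\,\kappa(z,u)^n,\qquad
\kappa(z,u)=\frac{f'(z)\ov{\tilde f'(u)}}
{\bigl(1-f(z)\ov{\tilde f(u)}\bigr)^2}.
\end{equation}
Since $\tilde\kappa(u,z)=\ov{\kappa(z,u)}$, the matrices satisfy
\begin{equation}\label{adjoint}
\fA_n^*=\tilde\fA_n .
\end{equation}

\section{The operators $A_s$ and the function $\F$}

In this section we define the function $\F$. We use the following
standard facts \cite{Si}. If $X-I$ is trace class, then $\det X$ is the
limit of the leading principal minors of $X$ in any orthogonal basis,
and $\det X\neq0$ exactly when $X$ is invertible. The invertible
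operators of this kind form a group $\G$, on which $\det$ is
multiplicative. Conjugation by a bounded invertible operator preserves
$\G$, determinants and traces. The commutator of a bounded operator
with a trace class operator has trace zero.

Let $P$ be the projection which deletes the negative powers in a
Fourier series. Let $H$ be either the Hardy space $H^2$ or one of the
spaces $A_{n,2}(\D)$. The monomials form an orthogonal basis of $H$.
Up to an equivalent norm, $H$ is the range of $P$ in a Sobolev space of
$S^1$, of order $0$ or $\frac12-n$. On every Sobolev space, $P$ is
bounded, as are multiplication by a smooth function and the operators
\[
\Pi_s\phi=(\phi\circ\gamma)(\gamma')^s,\qquad s\in\R .
\]
By \eqref{log}, $\tilde\Pi_s=\Pi_s^{-1}$. For smooth $u$, let
$T(u)\phi=P(u\phi)$ be the Toeplitz operator on $H$.

For a distribution $\phi$ on $S^1$, define
\begin{equation}\label{A}
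(A_s\phi)(z)=\frac1{2\pi i}\oint
\frac{f'(z)^s\,g'(w)^{1-s}}{g(w)-f(z)}\,\phi(w)\,dw,\qquad z\in\D .
\end{equation}
This is $f'(z)^s$ times the Cauchy integral over $\mathcal C$ of
$(\phi\,(g')^{-s})\circ g^{-1}$, evaluated at $f(z)$. Taking
$\phi=w^k$ and moving the contour to $\infty$, we see that $A_s=A_sP$
and
\begin{equation}\label{faber}
A_sw^k=(Q_k\circ f)(f')^s,\qquad
Q_k=\bigl((w^k(g')^{-s})\circ g^{-1}\bigr)_{\geq0}.
\end{equation}
In particular $A_ne_k=(U_k\circ f)(f')^n$.

\begin{lemma}\label{inverse}
The operators $A_s$ and $\tilde A_s$ are bounded on $H$, with inverses
$P\Pi_s^{-1}$ and $P\Pi_s$. The product $X_s=A_s\tilde A_s$ belongs to
$\G$, the map $s\mapsto X_s-I$ is smooth in trace norm, and $\det X_s$
is the same for all choices of $H$.
\end{lemma}

\begin{proof}
Change variables in Plemelj's formula
$P\phi(z)=\frac12\phi(z)+\frac1{2\pi i}\,\mathrm{p.v.}\oint
\frac{\phi(w)}{w-z}dw$. This shows that $\Pi_sP\Pi_s^{-1}-P$ is the
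integral operator with kernel
\begin{equation}\label{smooth}
\frac1{2\pi i}\left(\frac{\gamma'(z)^s\gamma'(w)^{1-s}}
{\gamma(w)-\gamma(z)}-\frac1{w-z}\right).
\end{equation}
The poles cancel, so the kernel is smooth in $(s,z,w)$. Its Fourier
coefficients and their $s$-derivatives therefore decrease rapidly.
Hence on $H$ the operator $(P\Pi_s)(P\Pi_s^{-1})-I$ is trace class, and
smooth in $s$ in trace norm. Replacing $\gamma$ by $\gamma^{-1}$ gives
the same for the product in the other order.

Cauchy's formula in $\Omega$ gives
$(A_sP\Pi_s^{-1}\psi)(z)=(A_s\Pi_s^{-1}\psi)(z)=\psi(z)$ for
polynomials $\psi$. For fixed $z\in\D$ both sides are continuous in
$\psi\in H$, so this holds on all of $H$. Thus $P\Pi_s^{-1}$ is
injective on $H$, and by reflection so is $P\Pi_s$. By the Fredholm
alternative both of their products are invertible. So each of them is
invertible, with inverse $A_s$ or $\tilde A_s$ respectively, and
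$X_s^{-1}=P\Pi_sP\Pi_s^{-1}$. The minors of this operator in the basis
$\{z^k\}$ do not depend on $H$.
\end{proof}

\begin{definition}
For $s\in\R$, we set $\F(s)=\log|\det X_s|$.
\end{definition}

\section{The transition operator $\fP_n$}\label{sec:P}

In this section we identify $\F(n)$ with $\log\det N_n$. We work on
$H=A_{n,2}(\D)$.

\begin{lemma}\label{factor}
We have $\fA_n=A_n\fP_n$, where $\fP_n\in\G$ and $\det\fP_n=1$.
\end{lemma}

\begin{proof}
Let $Jw^k=w^{k+1}/(k+1)$, so that
$m!\,J^me_k=\beta_nw^{k+m}/c_k$. Extract $p_k$ from its generating
function and integrate by parts $m$ times in the variable $g(w)$. For
$x\in\Omega$ this gives
\[
p_k(x)=\frac{m!}{2\pi i}\oint
\frac{(g')^{n-1}J^me_k}{(g-x)^{m+1}}\,dg
=\frac1{2\pi i}\oint\frac{(g')^{1-n}\,LJ^me_k}{g-x}\,dw,
\]
where, with $\pa=d/dw$,
\[
L=(g')^n\Bigl(\frac1{g'}\pa\Bigr)^m(g')^{n-1}
=\bigl(\pa-(n-1)b'\bigr)\bigl(\pa-(n-2)b'\bigr)\cdots
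\bigl(\pa+(n-1)b'\bigr).
\]
Thus $\fA_n=A_n\fP_n$ with $\fP_n=PLJ^m$.

The coefficients of $b'$ in the factors add up to zero. Hence
$L=\pa^m+\sum_{j=2}^mh_j\pa^{m-j}$ with smooth $h_j$, and
\[
\fP_n-I=\sum_{j=2}^mT(h_j)J^j .
\]
This is trace class, because $\|Je_k\|\leq1/(k+1)$ makes $J$
Hilbert--Schmidt. Finally, $b'=O(w^{-2})$ at $\infty$, so each factor
of $L$ acts on the leading power of $w$ as $\pa$ does. Therefore
$\fP_nw^k$ is a monic polynomial of degree $k$, and every leading
principal minor of $\fP_n$ equals $1$.
\end{proof}

\begin{proposition}\label{periods}
For every integer $n\geq1$, the four period matrices and the operator
$K[n]K[n]^*$ belong to $\G$ and have determinant $e^{\F(n)}$.
\end{proposition}

\begin{proof}
By \eqref{adjoint} and Lemma \ref{factor}, applied to both pairs,
\[
\fA_n\fA_n^*=A_n\fP_n\tilde A_n\tilde\fP_n
=(A_n\fP_nA_n^{-1})\,X_n\,\tilde\fP_n .
\]
So this positive operator lies in $\G$ and has determinant
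$\det X_n=e^{\F(n)}$. The same follows for $\fA_n^*\fA_n$, which is
similar to it, and then for
$A_n^*A_n=(\fP_n^*)^{-1}\fA_n^*\fA_n\fP_n^{-1}$. The matrices of these
two operators are the transposes of $N_n(\Omega)$ and
$\mathcal N_n(\Omega)$. For $\Omega^*$, use \eqref{outside} and
$\tilde X_n=A_n^{-1}X_nA_n$.
\end{proof}

\section{The second derivative of the function $\F$}\label{sec:second}

In this section we differentiate with respect to the weight. From now
on $H=H^2$. We need the classical formula \cite{HH}
\begin{equation}\label{trace}
\Tr[T(u),T(v)]=\frac1{2\pi i}\oint u\,dv,\qquad u,v\in C^\infty(S^1).
\end{equation}
To verify it, note that for $j,k\geq1$ the commutator
$[T(z^{-j}),T(z^k)]$ has trace norm $\min(j,k)$ and trace
$k\delta_{jk}$, while powers of the same sign give commuting operators.
Then sum the Fourier series of $u$ and $v$.

\begin{proposition}\label{second}
For all $s\in\R$, we have $\F''(s)=-S/\pi$.
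\end{proposition}

\begin{proof}
Since $a$ is holomorphic in $\D$ and $b$ is holomorphic in $\D^*$,
formula \eqref{A} gives
\[
A_s=T(e^{sa})A_0T(e^{-sb})=e^{sT(a)}A_0e^{-sT(b)}.
\]
We drop the subscript $s$ and write a dot for $d/ds$. Then
\[
\dot A=T(a)A-AT(b),\qquad
\dot{\tilde A}=T(\tilde a)\tilde A-\tilde AT(\tilde b),
\]
and therefore
\[
\dot XX^{-1}=Y+[T(\tilde b)X^{-1},X-I],\qquad\text{where}\quad
Y=T(a-\tilde b)+A\,T(\tilde a-b)A^{-1}.
\]
By Lemma \ref{inverse}, the first equation shows that $Y$ is trace
class and smooth in trace norm, and that
$\F'=\re\Tr\dot XX^{-1}=\re\Tr Y$. Differentiating the second equation,
we get
\[
\dot Y=[T(a),Y]+[T(a),T(\tilde b)]-A\,[T(b),T(\tilde a)]\,A^{-1}.
\]
The first commutator has trace zero. By \eqref{trace} and Lemma
\ref{action},
\[
\F''=\re\frac1{2\pi i}\oint(a\,d\tilde b-b\,d\tilde a)=-\frac S\pi .
\qedhere
\]
\end{proof}

\section{The values of the function $\F$ at $0$, $1/2$ and $1$}
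\label{sec:values}

In this section we find the other two coefficients of the quadratic
polynomial $\F$ and conclude the proof.

\begin{lemma}\label{zero}
We have $\F(0)=\F(1)$.
\end{lemma}

\begin{proof}
The derivative $\pa=d/dz$ commutes with $P$, and
$\pa\,\Pi_0^{\pm1}=\Pi_1^{\pm1}\pa$. Hence
$\pa X_0^{-1}=X_1^{-1}\pa$ on polynomials. Also $X_0^{-1}1=1$. So the
leading principal minor of order $M+1$ of $X_0^{-1}$ equals that of
order $M$ of $X_1^{-1}$.
\end{proof}

For the weight $1/2$ we use two textbook properties of the Schur
functions \cite[Chapter I, (3.1), (4.7), (4.8)]{Ma}. We denote them by
$\chi_\lambda$, where $\lambda$ runs over partitions, and regard them
as homogeneous elements of $\C[x_1,x_2,\dots]$. Here $x_k$ has degree
$k$ and stands for $k^{-1/2}$ times the $k$-th power sum.
\begin{itemize}
\item[\textbf{S1}] The $\chi_\lambda$ form an orthonormal basis for the
inner product in which the monomials
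$\prod_kx_k^{\nu_k}/\sqrt{\nu_k!}$ are orthonormal.
\item[\textbf{S2}] If $x_k=k^{-1/2}(y_1^k+\dots+y_M^k)$, then
$\chi_\lambda\prod_{i<j}(y_i-y_j)$ equals
$\det(y_i^{\lambda_j+M-j})$ when the number of parts $\ell(\lambda)$ is
at most $M$, and is zero otherwise.
\end{itemize}

\begin{proposition}\label{half}
We have $\F(\frac12)=-\frac12\F(1)$.
\end{proposition}

\begin{proof}
Rescale $f$ and $g$ so that $b(\infty)=0$. We express both sides
through the symmetric Grunsky matrix $B$, defined by
\[
\log\frac{g(z)-g(w)}{z-w}
=-\sum_{k,l\geq1}\frac{B_{kl}}{\sqrt{kl}}\,z^{-k}w^{-l}.
\]

\emph{Weight $1$.} The Faber polynomials $\Phi_k=((g^{-1})^k)_{\geq0}$
satisfy $\Phi_k(g(w))=w^k+\sum_l\sqrt{k/l}\,B_{kl}w^{-l}$
\cite[\S3.1]{Po}. For $n=1$ we have $U_{k-1}=\Phi_k'/\sqrt{\pi k}$, so
Stokes' theorem gives
\[
\langle U_{j-1},U_{k-1}\rangle
=\frac1{2\pi i\sqrt{jk}}\oint_{\mathcal C}\ov{\Phi_k}\,d\Phi_j
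=\delta_{jk}-\sum_lB_{jl}\ov{B_{kl}}.
\]
This is Grunsky's identity $\mathcal N_1(\Omega)=I-BB^*$. By
Proposition \ref{periods}, $B$ is Hilbert--Schmidt, $\|B\|<1$, and
$e^{\F(1)}=\det(I-BB^*)$.

\emph{Weight $1/2$.} Since $\Pi_{1/2}$ is unitary on $L^2(S^1)$, Lemma
\ref{inverse} gives $\tilde A_{1/2}=A_{1/2}^*$. Hence $e^{\F(1/2)}$ is
the limit of the leading principal minors $D_M$ of $A_{1/2}^*A_{1/2}$.
The polynomials $Q_k$ in \eqref{faber} are now monic, so $D_M$ is the
Gram determinant of $1,\zeta,\dots,\zeta^{M-1}$ in
$L^2(\mathcal C,|d\zeta|/2\pi)$. Andr\'eief's formula writes it as the
integral of a squared Vandermonde determinant:
\begin{align*}
D_M&=\frac1{M!}\int_{(S^1)^M}\prod_{i<j}|g(z_i)-g(z_j)|^2
\prod_i|g'(z_i)|\frac{|dz_i|}{2\pi}\\
&=\frac1{M!}\int_{(S^1)^M}|\tau|^2\prod_{i<j}|z_i-z_j|^2
\prod_i\frac{|dz_i|}{2\pi},
\qquad\tau=\exp\Bigl(-\frac12\sum_{k,l}B_{kl}x_kx_l\Bigr),
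\end{align*}
with $x_k=k^{-1/2}\sum_iz_i^{-k}$. As a function of the variables
$y_i=1/z_i$, $\tau$ is holomorphic in the polydisc and continuous on
its closure.

Expand the formal series $\tau$, degree by degree, as
$\sum_\lambda t_\lambda\chi_\lambda$. Each determinant in \textbf{S2}
consists of $M!$ monomials, and different $\lambda$ have no monomial in
common. So Parseval's identity gives
$D_M=\sum_{\ell(\lambda)\leq M}|t_\lambda|^2$. By \textbf{S1} it
follows that $e^{\F(1/2)}=\|\tau\|^2$.

We compute this norm in the monomial basis. It is the limit of
$\|\tau_R\|^2$, where $\tau_R$ is obtained by replacing $B$ with its
upper left $R\times R$ block $B_R$. The normalized monomials in
$x_1,\dots,x_R$ are orthonormal for the Gaussian measure on $\C^R$, so
\[
\|\tau_R\|^2=\frac1{\pi^R}\int_{\C^R}
e^{-|x|^2-\re(x^TB_Rx)}\,d^{2R}x=\det(I-B_RB_R^*)^{-1/2}.
\]
Here we used that the eigenvalues of the real quadratic form
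$\re(x^TB_Rx)$ are $\pm\sigma_j$, where the $\sigma_j<1$ are the
singular values of $B_R$. Since $B_R\to B$ in Hilbert--Schmidt norm,
$e^{\F(1/2)}=\det(I-BB^*)^{-1/2}$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Universal index theorem]\label{main}
Let $n\geq1$ be an integer and let $N_n$ be any of the four period
matrices. At every point of $\Mob(S^1)\bk\Diff_+(S^1)$, the operators
$N_n-I$ and $K[n]K[n]^*-I$ are trace class, and the following hold.
\begin{itemize}
\item[\textbf{I.}]
$\displaystyle\det N_n=\det\bigl(K[n]K[n]^*\bigr)
=\exp\left(-\frac{6n^2-6n+1}{12\pi}S\right)$.
\item[\textbf{II.}] $\det N_n=(\det N_1)^{6n^2-6n+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{second} and Lemma \ref{zero} give
\[
\F(s)=\F(1)-\frac{S}{2\pi}\,s(s-1).
\]
At $s=\frac12$, Proposition \ref{half} turns this into
$-\frac12\F(1)=\F(1)+S/8\pi$. Hence $\F(1)=-S/12\pi$, which proves
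\eqref{quadratic}. All the assertions now follow from Proposition
\ref{periods}, for any representative $\gamma$ of the point.

The values do not depend on the representative. Indeed, at $s=\frac12$
the kernel \eqref{smooth} of a M\"obius map $\sigma$ vanishes. So
replacing $\gamma$ by $\sigma\circ\gamma$ does not change
$\Pi_{1/2}P\Pi_{1/2}^{-1}$, and therefore does not change
$S=24\pi\F(\frac12)$.
\end{proof}

The differential form of the theorem follows from two formulas of
\cite{TT}, which \cite{Teo} also quotes. For a holomorphic tangent
vector $\mathrm v=\sum_{k\geq2}v_kz^{k+1}$, moved to $\gamma$ by right
translation, they read
\[
\pa S(\mathrm v)=i\oint\mathcal S(g)\,\mathrm v\,dz,\qquad
\pa\bar\pa S(\mathrm v,\bar{\mathrm v})=\|\mathrm v\|_{WP}^2
=2\pi\sum_{k\geq2}(k^3-k)|v_k|^2 .
\]
Here $\mathcal S(g)$ is the Schwarzian derivative of $g$, and
$\pa,\bar\pa$ are taken on $\Mob(S^1)\bk\Diff_+(S^1)$.

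\begin{corollary}
For every integer $n\geq1$,
\begin{align*}
(\pa\log\det N_n)(\mathrm v)
&=\frac{6n^2-6n+1}{12\pi i}\oint\mathcal S(g)\,\mathrm v\,dz,\\
(\pa\bar\pa\log\det N_n)(\mathrm v,\bar{\mathrm v})
&=-\frac{6n^2-6n+1}{12\pi}\|\mathrm v\|_{WP}^2 .
\end{align*}
\end{corollary}

\appendix
\section{The norm of the Bers operator}

The following bound is conjectured in the Appendix of \cite{Teo}. The
proof takes pointwise powers of a positive kernel, as in FitzGerald's
exponentiation of the Grunsky inequalities \cite{F}.

\begin{theorem}
For every integer $n\geq1$, we have $\|K[n]\|\leq1$.
\end{theorem}

\begin{proof}
Define a Hermitian kernel $\Gamma$ on the disjoint union of two copies
of $\D$ as follows. Put $\Gamma(z,u)=(1-z\bar u)^{-2}$ if $z$ and $u$
lie in the same copy, and $\Gamma(z,u)=\kappa(z,u)$ if $z$ lies in the
first and $u$ in the second. We have
$\sum_ke_k(z)\ov{e_k(u)}=\beta_n(1-z\bar u)^{-2n}$. Together with
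\eqref{kernel}, this shows that $\beta_n\Gamma^n$ is the kernel of
\[
\begin{pmatrix}I&\fA_n\\ \fA_n^*&I\end{pmatrix}
\quad\text{on}\quad A_{n,2}(\D)\oplus A_{n,2}(\D).
\]
Reproducing kernels span a dense subspace, so $\|\fA_n\|\leq1$ if and
only if $\Gamma^n$ is positive semidefinite. This holds for $n=1$,
because $\fA_1=A_1$ and $\mathcal N_1(\Omega)=I-BB^*\leq I$. By Schur's
product theorem, the pointwise powers of a positive semidefinite kernel
are positive semidefinite. So it holds for all $n$.
\end{proof}

\end{document}
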